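\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{teor}{Theorem}[section]
\newtheorem{defi}{Definition}
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\OO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}

\begin{document}
\title{Flat objects in categories of quasi-coherent sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all flat objects, in the sense of Stenstr\"om, of the category $Qcoh(X)$ for an arbitrary quasi-compact and quasi-separated scheme $X$. They are the sheaves induced from an explicit class of flat modules over $\Gamma(X,\OO_X)$. If $X$ is of finite type over a Noetherian ring, they are the sheaves with flat stalks which vanish at the generic point of every non-affine irreducible component. In that case $Qcoh(X)$ has no nonzero flat objects if and only if no irreducible component of $X$ is affine. This criterion fails for regular Noetherian schemes in general, and also for projective schemes over non-Noetherian rings.
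\end{abstract}

\section{Introduction}

In a locally finitely presented Grothendieck category flatness can be defined without a tensor product (see \cite{S,CB}). An epimorphism $E\to F$ is \emph{pure} if every morphism from a finitely presented object to $F$ lifts to $E$, and $F$ is \emph{flat} if all epimorphisms onto it are pure. This applies to the category $Qcoh(X)$ of quasi-coherent sheaves on a quasi-compact and quasi-separated scheme. Its flat objects are called \emph{categorical flat} sheaves, as opposed to the \emph{geometric flat} sheaves, which are those with flat stalks.

Estrada and Saor\'{\i}n \cite[Theorem 1.2]{ES} showed that the two notions can be very far apart. Let $A$ be a positively graded commutative ring, finitely generated by $A_1$ over $A_0$, and let $I$ be the ideal of elements killed by a power of $A_{\geq1}$. They proved that zero is the only categorical flat sheaf on $\Proj(A)$ if $A_{\geq1}$ is finitely presented and $\Ext^1_A(A_0,A/I)=0$.

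Later work has concentrated on purity and on the existence of \emph{enough} flat objects. Categorical purity implies purity on stalks \cite[Proposition 3.9]{EEO}, and Prest and Sl\'avik \cite{PS} observed that the converse holds only for affine schemes. Kanda \cite{K} proved that a divisorial Noetherian scheme is affine if products in $Qcoh(X)$ are exact. By a result of Martini, Parra, Saor\'{\i}n and Virili \cite{MPSV}, exactness of products is equivalent to the existence of a categorical flat generator. These results leave open which schemes carry a nonzero categorical flat sheaf, and what such sheaves look like.

The purpose of this paper is to answer both questions. Put $R=\Gamma(X,\OO_X)$. Choose an affine open cover $X=U_1\cup\dots\cup U_n$ and quasi-coherent ideals $I_j$ of finite type with zero sets $X\setminus U_j$, and consider the ideals
\begin{equation}\label{eq.am}
\fa_m=\Gamma(X,I_1^m)+\dots+\Gamma(X,I_n^m)\subseteq R\qquad(m\geq1).
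\end{equation}
Our first result (theorem \ref{teor.general}) needs no hypothesis beyond those used to define the problem.

\begin{teor}
Let $X$ be a quasi-compact and quasi-separated scheme. The functors $\Gamma(X,-)$ and $-\otimes_R\OO_X$ give an equivalence between the categorical flat sheaves on $X$ and the flat $R$-modules $P$ such that
\[
P=\sum_{x\in P}\fa_{m(x)}\,x\qquad\text{for every function }m:P\to\mathbb Z_{>0}.
\]
\end{teor}

In particular, every categorical flat sheaf is a direct limit of free sheaves of finite rank, and so it is geometric flat. Even this is not formal, since $Qcoh(X)$ has a geometric flat generator only when $X$ is semi-separated \cite{SS}. The theorem of Estrada and Saor\'{\i}n follows, without its finite presentation hypothesis (corollary \ref{cor.proj}).

The second result (theorem \ref{teor.finite type}) makes the classification geometric. No separatedness, projectivity, reducedness or excellence is assumed, and there is no restriction on the characteristic.

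\begin{teor}
Let $X$ be a scheme of finite type over a Noetherian ring. A quasi-coherent sheaf on $X$ is categorical flat if and only if it is geometric flat and its stalk is zero at the generic point of each non-affine irreducible component. Moreover, $Qcoh(X)$ has no nonzero flat objects if and only if no irreducible component of $X$ is affine.
\end{teor}

One might expect the same statement for all Noetherian schemes, or for all the projective schemes $\Proj(A)$ above. The last result (theorem \ref{teor.example}) shows that it is false in both cases.

\begin{teor}
There is a non-affine regular Noetherian integral scheme whose sheaf of rational functions is categorical flat. There is also a non-affine integral scheme with this property which is projective over a non-Noetherian ring.
\end{teor}

From \cite{ES} we take the idea of testing flatness on epimorphisms from generators of arbitrarily negative degree. The noncommutative examples of that paper are not considered here. The proof of the second theorem uses Goodman's method \cite{Go} of producing ample boundary divisors by blowing up. It also uses differential operators, which were applied to annihilators of local cohomology in \cite{BE}, and a Witt vector substitute for them, suggested by the use of $p$-derivations in \cite{DGJ}. The example is built on a classical construction with power series, for which we refer to \cite{HRW}.

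\section{Construction of global sections of flat objects}

Throughout the paper $X$ is a quasi-compact and quasi-separated scheme, and `sheaf' means `quasi-coherent sheaf'. We keep the notation $R$, $U_j$, $I_j$, $\fa_m$ of (\ref{eq.am}). The finitely presented objects of $Qcoh(X)$ are the sheaves which are locally of finite presentation. In particular $\Gamma(X,-)$ preserves direct limits.

We first give a way of forcing a morphism to factor through $\OO_X$.

\begin{lema}\label{lem.factor}
Let $u:L\to\OO_X$ be a morphism of sheaves such that $u(x)y=u(y)x$ for all local sections $x,y$ of $L$, and put $J=u(L)$.
\begin{enumerate}
\item If $\alpha,\beta\in\End(L)$ are locally multiplications by sections of $J$, then $\alpha\beta=z\circ u$ for some $z:\OO_X\to L$. Moreover, $\Gamma(X,J)^2\subseteq u(\Gamma(X,L))$.
\item Let $L'\subseteq L$ be a subsheaf and $d\geq1$. Suppose that $X$ is covered by affine open sets $V$ for which there are $x_1,\dots,x_d\in L(V)$ with $L'(V)\subseteq\sum_lJ(V)x_l$. Then every composition of $2d+2$ endomorphisms of $L$ with image in $L'$ factors through $\OO_X$.
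\end{enumerate}
\end{lema}

\begin{proof}
1) Choose an open cover $(V_i)$ and sections $z_i\in L(V_i)$ such that $\beta$ is multiplication by $u(z_i)$ on $V_i$. Then $\beta(x)=u(x)z_i$, so $J$ kills $z_i-z_j$ on $V_i\cap V_j$. Hence $\alpha(z_i-z_j)=0$, and the $\alpha(z_i)$ glue to a global section $z$ with $\alpha\beta(x)=u(x)z$. If $\alpha$ and $\beta$ are the multiplications by $a,b\in\Gamma(X,J)$, we can take $u(z_i)=b$, and then $u(z)=ab$.

2) By assertion 1, it is enough to show that a composition $\alpha_1\cdots\alpha_{d+1}$ of such endomorphisms is multiplication by a section of $J$ on each $V$. We work with modules over $\OO_X(V)$. For any endomorphism $\alpha$ we have
\[
\alpha(u(x)y)=\alpha(u(y)x)=u(y)\alpha(x)=u(\alpha x)y.
\]
Thus the multiplications by elements of $J$ form a two-sided ideal $C$ of $\End(L)$. The same identity gives $\alpha\beta(u(x)y)=u(\beta x)\alpha(y)=\beta\alpha(u(x)y)$, so $\End(L)$ acts on $JL$ through a commutative ring.

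Write $\alpha_l(x_l)=\sum_k\gamma_{lk}x_k$ with $\gamma_{lk}\in J$, for $1\leq l\leq d$. For each $b\in J$, the matrix $(\delta_{lk}\alpha_l-\gamma_{lk})$ of commuting operators on $JL$ kills the column $(bx_k)$. Its determinant therefore kills $\sum_kJx_k\supseteq L'$. This determinant is $\alpha_1\cdots\alpha_d-c$ for some $c\in C$. Since $\alpha_{d+1}$ has image in $L'$, we get $\alpha_1\cdots\alpha_{d+1}=c\alpha_{d+1}\in C$.
\end{proof}

The next sheaves take the place of the line bundles $\OO(-c)$ on a projective scheme.

\begin{lema}\label{lem.generators}
There are an integer $d\geq1$ and, for each $j$, a sequence of finitely presented sheaves
$\cdots\to L_{j,2}\to L_{j,1}\to\OO_X$ with the following properties:
\begin{enumerate}
\item The morphism $u:L_{j,c}\to\OO_X$ satisfies $u(x)y=u(y)x$ and is an isomorphism over $U_j$. Its image $J_{j,c}$ has zero set $X\setminus U_j$.
\item For every $c$, the image $L'_{j,c}$ of $L_{j,(d+1)c}\to L_{j,c}$ satisfies the hypothesis of lemma \ref{lem.factor}(2) with this $d$.
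\item For every sheaf $F$, evaluation at $1\in\OO_X(U_j)=L_{j,c}(U_j)$ gives an isomorphism $\varinjlim_c\Hom(L_{j,c},F)\cong F(U_j)$.
\end{enumerate}
\end{lema}

\begin{proof}
By Noetherian approximation \cite[Appendix C]{TT}, there are an affine morphism $g:X\to X_0$ to a Noetherian scheme and coherent ideals $N_j$ on $X_0$ with $U_j=g^{-1}(X_0\setminus V(N_j))$. Put $L_{j,c}=g^*(N_j^c)$. Property 1 is clear.

Choose $d$ such that each $N_j$ is locally generated by $d$ sections $f_1,\dots,f_d$. Property 2 follows from the inclusion $N_j^{(d+1)c}\subseteq\sum_lN_j^cf_l^c$. Finally, Deligne's formula \cite[Tag 01YB]{St} says that $\varinjlim_c\Hom(N_j^c,G)=G(X_0\setminus V(N_j))$ for every sheaf $G$ on $X_0$. Taking $G=g_*F$ gives property 3.
\end{proof}

\begin{prop}\label{prop.global generation}
Every categorical flat sheaf $F$ on $X$ is generated by its global sections.
\end{prop}

\begin{proof}
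By a \emph{string} of length $k$ and level $c$, starting at $j_0$, we mean a composition
\[
\sigma:L_{j_0,c}\xrightarrow{\alpha_1}L_{j_1,c}\xrightarrow{\alpha_2}\cdots\xrightarrow{\alpha_k}L_{j_k,c}\longrightarrow F
\]
in which each $\alpha_l$ has image in $L'_{j_l,c}$. Its \emph{value} is $\sigma(1)\in F(U_{j_0})$. We claim that, for all $k\geq0$, $b\geq1$ and $i$, every $s\in F(U_i)$ is a finite sum of values of strings of length $k$ and level $\geq b$ starting at $i$.

For $k=0$ this is lemma \ref{lem.generators}(3). Assume the claim for $k$. After increasing $b$, we can represent $s$ by a morphism $s:L_{i,b}\to F$. Let $\sigma$ run through the strings of length $k$ and level $\geq b$, and write $j(\sigma)$ and $c(\sigma)$ for the starting index and the level. Let $\pi_\sigma:L_{j(\sigma),(d+1)c(\sigma)}\to L_{j(\sigma),c(\sigma)}$ be the transition map. By the induction hypothesis,
\[
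(\sigma\pi_\sigma)_\sigma:\ \bigoplus_\sigma L_{j(\sigma),(d+1)c(\sigma)}\longrightarrow F
\]
is surjective over each $U_j$. It is therefore a pure epimorphism. As $L_{i,b}$ is finitely presented, $s$ is a finite sum $\sum\sigma\pi_\sigma\varphi_\sigma$ for suitable morphisms $\varphi_\sigma$ with source $L_{i,b}$. The composition of $L_{i,c(\sigma)}\to L_{i,b}$ with $\sigma\pi_\sigma\varphi_\sigma$ is a string of length $k+1$ and level $c(\sigma)$. The values of these strings add up to $s$, which proves the claim.

Now take $k=n(2d+2)$. In a string of length $k$ some index $j$ occurs at least $2d+3$ times. So the string contains a composition of $2d+2$ endomorphisms of $L_{j,c}$ with image in $L'_{j,c}$, and it factors through $\OO_X$ by lemma \ref{lem.factor}(2). Its value is then an $\OO_X(U_{j_0})$-multiple of a global section of $F$. By the claim, global sections generate each $F(U_i)$.
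\end{proof}

\section{The flat objects on a quasi-compact and quasi-separated scheme}

\begin{defi}
An $R$-module is \emph{discrete} if each of its elements is killed by some $\fa_m$. An $R$-module $P$ is \emph{$X$-divisible} if $P=\sum_{x\in P}\fa_{m(x)}x$ for every function $m:P\to\mathbb Z_{>0}$.
\end{defi}

A module $P$ is $X$-divisible if and only if $\Hom_R(P,T)=0$ for all discrete $T$. Indeed, each quotient $P/\sum\fa_{m(x)}x$ is discrete, and every homomorphism from $P$ to a discrete module factors through one of them.

\begin{teor}\label{teor.general}
The following assertions are equivalent for a sheaf $F$ on $X$:
\begin{enumerate}
\item $F$ is categorical flat.
\item $F\cong P\otimes_R\OO_X$ for a flat $X$-divisible $R$-module $P$.
\item $F\cong P\otimes_R\OO_X$ for a flat $R$-module $P$ such that $\Hom_R(P,H^1(X,N))=0$ for all sheaves $N$.
\end{enumerate}
In that case $P\cong\Gamma(X,F)$. The functor $\Gamma(X,-)$ is an equivalence from the category of categorical flat sheaves to that of flat $X$-divisible $R$-modules.
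\end{teor}

\begin{proof}
A flat module $P$ is a direct limit of free modules of finite rank, so $\Gamma(X,P\otimes_R\OO_X)\cong P$ naturally. Thus the final statements follow from the equivalence of the three assertions.

$1)\Rightarrow2)$ By proposition \ref{prop.global generation}, $F$ is a quotient of a free sheaf, and the quotient map is pure. So every morphism from a finitely presented sheaf to $F$ factors through some $\OO_X^r$. By \cite[Section 4.1]{CB}, this means that $F$ is a direct limit of sheaves $\OO_X^r$. Consequently $P=\Gamma(X,F)$ is flat and $P\otimes_R\OO_X\cong F$. Given a function $m$ on $P$, consider the epimorphism
\[
\bigoplus_{x\in P}\bigoplus_{j=1}^nI_j^{m(x)}\longrightarrow F
\]
whose components are the multiplications by the sections $x$. It is pure, hence surjective on global sections. This says that $P=\sum\fa_{m(x)}x$.

$2)\Rightarrow3)$ Let $\xi\in H:=H^1(X,N)$ be the class of an extension $0\to N\to E\to\OO_X\to0$. The annihilator of $\xi$ is the image of $\Gamma(X,E)$ in $R$. The extension splits over each $U_j$, so lemma \ref{lem.generators}(3) shows that $u:L_{j,c}\to\OO_X$ lifts to $E$ for large $c$. Choose $m$ with $I_j^m\subseteq J_{j,c}$ for all $j$. By lemma \ref{lem.factor}(1), each $\Gamma(X,I_j^m)^2$ kills $\xi$. Hence $\fa_m^{n+1}\xi=0$.

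It follows that the submodules $H_k=\{\xi:\fa_m^k\xi=0\text{ for some }m\}$ form a filtration $0=H_0\subseteq\dots\subseteq H_{n+1}=H$. Its factors are discrete, so $\Hom_R(P,H)=0$.

$3)\Rightarrow1)$ Let $E\to F$ be an epimorphism with kernel $N$. The connecting map $P=\Gamma(X,F)\to H^1(X,N)$ is zero, so every morphism $\OO_X^r\to F$ lifts to $E$. Since $F$ is a direct limit of sheaves $\OO_X^r$, every morphism from a finitely presented sheaf to $F$ factors through one of them. Thus $E\to F$ is pure.
\end{proof}

In particular, for flat modules $X$-divisibility does not depend on the choice of the $U_j$ and $I_j$. We now recover \cite[Theorem 1.2]{ES}, with weaker hypotheses.

\begin{cor}\label{cor.proj}
Let $A$ be a positively graded commutative ring, finitely generated by $A_1$ over $A_0$, and let $X=\Proj(A)$. If $\Gamma(X,\OO_X(-m))=0$ for some $m\geq1$, then $Qcoh(X)$ has no nonzero flat objects. This holds whenever $\Ext_A^1(A_0,A/I)=0$, where $I$ is the ideal of elements killed by a power of $A_{\geq1}$.
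\end{cor}

\begin{proof}
A categorical flat sheaf $F$ is a quotient of a free sheaf, and hence of a coproduct of copies of $\OO_X(-m)$. By purity $\Gamma(X,F)=0$, so $F=0$.

For the last assertion, put $\Gamma_*=\bigoplus_{i\in\mathbb Z}\Gamma(X,\OO_X(i))$. Then $\Hom_A(A_0,\Gamma_*)=0$, and there is an exact sequence $0\to A/I\to\Gamma_*\to T\to0$ in which each element of $T$ is killed by a power of $A_{\geq1}$. The group $\Hom_A(A_0,T)$ embeds in $\Ext^1_A(A_0,A/I)=0$. Therefore $T=0$, and $\Gamma_*$ vanishes in negative degrees.
\end{proof}

\section{Schemes of finite type without flat objects}

The main task in this section is to prove that the function field of a non-affine integral scheme of finite type is not $X$-divisible. We use repeatedly Chevalley's theorem \cite[II, 6.7]{EGA}: a Noetherian scheme is affine if and only if its reduced irreducible components are affine.

We begin with schemes which are minimal among the non-affine ones. A \emph{real valuation} on a field takes values in $\mathbb R\cup\{\infty\}$ and is allowed to be trivial.

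\begin{prop}\label{prop.valuation}
Let $Y$ be a non-affine integral scheme of finite type over a Noetherian ring $A$, such that every reduced closed subscheme $Z\neq Y$ is affine. Let $(V_j)$ be a finite affine open cover of $Y$, and let $\bar I_j$ be coherent ideals with zero sets $Y\setminus V_j$. Then every nonempty open set $Y^\circ\subseteq Y$ contains a point $x$ for which there is a real valuation $w$ on $k(x)$ with
\[
w(s(x))\geq m\qquad\text{for all }j,\ m\geq1\text{ and }s\in\Gamma(Y,\bar I_j^m).
\]
\end{prop}

\begin{proof}
Let $\kappa$ be the function field of $Y$ and $R_Y=\Gamma(Y,\OO_Y)$. Suppose first that $Y$ is not separated. The closure of the diagonal in $Y\times_AY$ is an integral Noetherian scheme with function field $\kappa$, and it has a point $y$ outside the diagonal. Its local ring at $y$ is dominated by a discrete valuation ring of $\kappa$ \cite[II, 7.1.7]{EGA}. No $V_j$ contains both projections of $y$, since $V_j$ is separated. Hence $\bar I_j$ vanishes at one of them. We take for $x$ the generic point and for $w$ the normalized valuation.

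Assume now that $Y$ is separated. If all $\Gamma(Y,\bar I_j)$ are zero, there is nothing to prove. Otherwise take a nonzero $f\in\Gamma(Y,\bar I_j)$. The open set $Y_f\subseteq V_j$ is affine, with ring $R_Y[1/f]$. Replacing $f$ by a nonzero multiple, we may assume that $Y_f\subseteq Y^\circ$. The reduced complement $Z$ of $Y_f$ is affine by hypothesis.

\emph{Step 1. There is an integral proper $A$-scheme $\bar Y$, containing $Y$ as the complement of an effective Cartier divisor $D$, such that $\OO(D)$ is ample on the closure $\bar Z$ of $Z$.}

By Nagata's compactification theorem \cite{Co}, $Y$ is open in an integral proper $A$-scheme $Y_1$. Let $Z_1$ be the closure of $Z$ in $Y_1$. Let $Z^*$ be a reduced projective closure of the affine scheme $Z$, with divisor at infinity $H$. A proper morphism of Noetherian schemes which is an isomorphism over a dense open set is dominated by a blow-up with centre outside that set \cite[I, 5.7.12]{RG}. Applying this twice, we find a blow-up $Z'$ of $Z_1$ which dominates $Z^*$ and a blow-up $Z_2$ of $Z^*$ which dominates $Z'$, both with centres disjoint from $Z$. Then $Z_2$ is also the blow-up of $Z'$ in the inverse image of the second centre. Blowing up the same centres in $Y_1$, we get a compactification $Y_2$ of $Y$ in which the closure of $Z$ is $Z_2$.

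Let $E$ be the exceptional divisor of $Z_2\to Z^*$. For large $l$, the divisor $D_Z=lH-E$ on $Z_2$ is ample and effective, with support $Z_2\setminus Z$. Let $\mathcal B$ be the ideal of $Y_2\setminus Y$. Replace $D_Z$ by a multiple so that $\OO(-D_Z)\subseteq\mathcal B\OO_{Z_2}$, and let $\mathcal B'\subseteq\mathcal B$ consist of the sections whose restriction to $Z_2$ lies in $\OO(-D_Z)$. This ideal has zero set $Y_2\setminus Y$, and $\mathcal B'\OO_{Z_2}=\OO(-D_Z)$. Let $\bar Y$ be its blow-up and $D$ the exceptional divisor. Then $\bar Z=Z_2$ and $D|_{\bar Z}=D_Z$.

\emph{Step 2. There is an affine open set $\Spec B\subseteq\bar Y\setminus\bar Z$ on which $D$ has an equation $\delta$ that is not a unit of the subring $R_YB\subseteq\kappa$.}

Cover $\bar Y\setminus\bar Z$ by finitely many nonempty affine open sets $\Spec B_i$ on which $D$ has equations $\delta_i$, and suppose that each $\delta_i$ is a unit in $R_YB_i$. There is then a finitely generated $A$-subalgebra $R_1\subseteq R_Y$, containing $f$, such that $R_1[1/f]=R_Y[1/f]$ and each $\delta_i$ is a unit in $R_1B_i$. Let $Y'$ be the closure of the graph of $Y\to\Spec R_1$ in $\bar Y\times_A\Spec R_1$. It is proper over $R_1$, and $Y$ is the complement in $Y'$ of the inverse image of $D$.

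The part of $Y'$ over $\Spec B_i$ is $\Spec R_1B_i$, on which $\delta_i$ does not vanish. So all points of $Y'\setminus Y_f$ map into $\bar Z$. Also $Y'_f=Y_f$, because $Y_f\cong\Spec R_1[1/f]$ is a dense section of a separated morphism. Thus each fibre of $Y'\to\Spec R_1$ is a single point or is supported in a base change of $\bar Z$. In both cases $\OO(D)$ is ample on it.

For a proper morphism of Noetherian schemes, a line bundle which is ample on all fibres is relatively ample \cite[III, 4.7.1]{EGA}. So $Y$ is the complement of an ample divisor in a proper $R_1$-scheme. Hence it is affine, a contradiction.

\emph{Step 3.} Choose a valuation ring $V$ of $\kappa$ which contains $R_YB$ and in which $\delta$ is not a unit. Put $\mathfrak q=\bigcap_k\delta^kV$, and let $V'$ be the localization of $V/\mathfrak q$ at the radical of $(\delta)$. This is a valuation ring of rank one, with real valuation $w$. The morphism $\Spec V'\to\Spec B\subseteq\bar Y$ sends the closed point into $D$, and the generic point to a point $x\in\Spec B[1/\delta]\subseteq Y_f$. We have $w(s(x))\geq0$ for all $s\in R_Y$.

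Let $s\in\Gamma(Y,\bar I_j^m)$. If $x\notin V_j$, then $s(x)=0$. If $x\in V_j$, there is $\rho\in\OO_Y(V_j)$ with $w(\rho(x))<0$. Indeed, otherwise we would get a second morphism $\Spec V'\to V_j\subseteq\bar Y$ with the same generic restriction, although $\bar Y$ is separated. Choose $b\geq1$ with $\rho\bar I_j^b\subseteq\OO_Y$. Then $s^b\rho^m\in R_Y$, so
\[
w(s(x))\geq m\cdot\frac{-w(\rho(x))}{b}.
\]
Here $\rho$ and $b$ depend only on $j$, so a positive multiple of $w$ has the required property.
\end{proof}

To pass from a closed subscheme to the ambient scheme we shall use Taylor expansions.

\begin{lema}\label{lem.taylor}
Let $\Lambda$ be a field or a complete discrete valuation ring. Put $A=\Lambda[[T_1,\dots,T_r]]$ and $\tilde A=A[T_{r+1},\dots,T_N]$, and let $\mathfrak p$ be a prime of $\tilde A$ with $\mathfrak p\cap\Lambda=0$. The homomorphism $\tilde A\to k(\mathfrak p)[[z_1,\dots,z_N]]$ which takes $h$ to $h(T+z)$, with coefficients reduced modulo $\mathfrak p$, is flat.
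\end{lema}

\begin{proof}
Let $A'=\Lambda[[T'_1,\dots,T'_r]]$ be a copy of $A$. The ring $A''=A'[[T_1,\dots,T_r]]$ is flat over both $A$ and $A'$, and $C=k(\mathfrak p)\otimes_AA''$ is Noetherian. For $Q=A'/\mathfrak q$, with $\mathfrak q$ prime, we have
\[
\Tor_1^{A'}(C,Q)\cong\Tor_1^A(k(\mathfrak p),Q[[T_1,\dots,T_r]]).
\]
If $\mathfrak q\cap\Lambda\neq0$, this group is killed by an element invertible in $k(\mathfrak p)$. Otherwise $Q$ is flat over $\Lambda$, and $Q[[T_1,\dots,T_r]]$ is flat over $A$ by the local criterion of flatness. The group vanishes in both cases, so $C$ is flat over $A'$.

Hence $C[T'_{r+1},\dots,T'_N]$ is flat over $A'[T'_{r+1},\dots,T'_N]\cong\tilde A$. So is its completion at the ideal generated by the elements $z_i=T'_i-T_i$, $1\leq i\leq N$. This completion is $k(\mathfrak p)[[z_1,\dots,z_N]]$, with the stated $\tilde A$-algebra structure.
\end{proof}

\begin{prop}\label{prop.function field}
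Let $\Lambda$ be a field of characteristic zero, or the ring of Witt vectors $W(k)$ of a perfect field of characteristic $p$. Let $X$ be a non-affine integral scheme of finite type over $A=\Lambda[[T_1,\dots,T_r]]$, with function field $K$. Then there is a function $m:K\to\mathbb Z_{>0}$ such that $1\notin\sum_{g\in K}\fa_{m(g)}g$.
\end{prop}

\begin{proof}
We shall construct an additive map $\lambda$ on $K$ and a subgroup $H$ of its target such that $\lambda(1)\notin H$, while for each $g\in K$ we have $\lambda(\fa_mg)\subseteq H$ for large $m$. This suffices.

Let $Y$ be minimal among the non-affine reduced closed subschemes of $X$. It is integral, by Chevalley's theorem. Let $\kappa$ be its function field. We write $\bar h$ for the restriction to $Y$ of a function $h$, and $\bar I_j=I_j\OO_Y$. For an $A$-algebra $B$ which is a domain of the same characteristic as $\kappa$, we use the following notation.
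\begin{itemize}
\item In characteristic zero, $S(B)=B$, $\varpi=0$ and $[b]=b$. The only \emph{coordinate} of an element is the element itself.
\item In characteristic $p$, $S(B)=W(B_{\rm perf})$, $\varpi=p$ and $[b]$ is the Teichm\"uller representative. The \emph{coordinates} of an element are its Witt coordinates.
\end{itemize}
Put $S_e(B)=S(B)/(\varpi^e)$ for $e\geq1$; in characteristic $p$ this is $W_e(B_{\rm perf})$. There is a ring homomorphism $\sigma:A\to S(B)$, natural in $B$, which lifts $A\to S_1(B)$. In characteristic $p$ it comes from the homomorphism $A\to W(A)$ attached to the Frobenius lift $T_i\mapsto T_i^p$ of the $p$-torsion-free ring $A$.

\emph{Step 1. Expansions along $Y$.}
Choose an affine open set $U=\Spec(\tilde A/\mathfrak b)$ of $X$ which meets $Y$, where $\tilde A=A[T_{r+1},\dots,T_N]$. Let $Y^\circ=\Spec B$ be a nonempty principal open subset of $U\cap Y$. Write $z=(z_1,\dots,z_N)$ and define $\tau:\tilde A\to S(B)[[z]]$ as follows. For $h\in A$, apply $\sigma$ to the coefficients of $h(T+z)$. For $i>r$, put $\tau(T_i)=[\bar T_i]+z_i$. Set
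\[
\mathcal D=S(B)[[z]]/(\tau(\mathfrak b)),\qquad\fn=(\varpi,z)\mathcal D,\qquad\mathcal D_e=\mathcal D/\fn^e.
\]
We have $\mathcal D_1=S_1(B)$, and $\tau$ induces a homomorphism $\OO_X(U)\to\mathcal D$ with $\tau(h)\equiv[\bar h]$ modulo $\fn$.

The ring $\bigoplus_e\fn^e/\fn^{e+1}$ is a finitely generated algebra over the domain $S_1(B)$. Its formation commutes with shrinking $Y^\circ$, because $S_e(B[1/c])=S_e(B)[1/[c]]$. A finitely generated algebra over any domain becomes a free module after inverting a nonzero element \cite[Tag 051T]{St}. So we can shrink $Y^\circ$ to achieve that:
\begin{enumerate}
\item[(a)] each $\fn^e/\fn^{e+1}$ is a finitely generated projective $S_1(B)$-module;
\item[(b)] $Y^\circ\subseteq U_i$ whenever $U_i$ meets $Y$;
\item[(c)] all residue fields of $Y^\circ$ have the same characteristic as $\kappa$.
\end{enumerate}
Fix $x\in Y^\circ$ and $w$ as in proposition \ref{prop.valuation}, for the cover $(U_j\cap Y)$ and the ideals $\bar I_j$. In characteristic $p$, extend $w$ to $k(x)_{\rm perf}$. Put $\Sigma=S(k(x))$, which is a field or a complete discrete valuation ring, and $\Sigma_e=S_e(k(x))$.

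The homomorphism $\tilde A\to\Sigma[[z]]$ induced by $\tau$ is flat. In characteristic zero this is lemma \ref{lem.taylor}. In characteristic $p$, the local criterion of flatness allows us to check it modulo $p$. It then follows from the lemma over $k$ and the flatness of $k(x)[[z]]\to k(x)_{\rm perf}[[z]]$. Thus the Noetherian local ring $\widehat O=\Sigma[[z]]/(\tau(\mathfrak b))$ is flat over $\OO_X(U)$. In particular $K\otimes_{\OO_X(U)}\widehat O\neq0$.

\emph{Step 2. The map $\lambda$.}
In characteristic zero put $\Sigma_\infty=\Sigma$. In characteristic $p$ put $\Sigma_\infty=\Sigma[1/p]/\Sigma$, and identify $\Sigma_e$ with $p^{-e}\Sigma/\Sigma$. Let $H\subseteq\Sigma_\infty$ consist of the elements whose coordinates all have positive valuation. This condition does not depend on $e$, since $p(a_0,a_1,\dots)=(0,a_0^p,a_1^p,\dots)$. It defines a subgroup, since the Witt vectors with coordinates in an ideal form an ideal.

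Let $E$ be the injective envelope of the residue field of $\widehat O$. The modules $E$ and $\Sigma_\infty$ are injective cogenerators over $\widehat O$ and $\Sigma$, respectively. So there are an $\widehat O$-linear map $\psi:K\otimes\widehat O\to E$ and a $\Sigma$-linear map $\chi:E\to\Sigma_\infty$ with $\chi\psi(1\otimes1)\neq0$. Define
\[
\lambda(g)=\chi\psi(g\otimes1).
\]
After multiplying $\chi$ by a unit of $\Sigma$, the element $\lambda(1)$ is $1$ in characteristic zero and a negative power of $p$ otherwise. Hence $\lambda(1)\notin H$.

Fix $g\in K$. The element $\psi(g\otimes1)$ is killed by some $\fn^e$. So there is an $S(B)$-linear map $\varphi:\mathcal D_e\to\Sigma_e$ such that $\lambda(sg)=\varphi(\tau(s))$ for all $s\in\OO_X(U)$. We claim that $\varphi$ is a finite $\Sigma$-linear combination of maps obtained from $S(B)$-linear maps $\ell:\mathcal D_e\to S_e(B)$ by evaluation at $x$.

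In characteristic zero this holds because $\mathcal D_e$ is finitely generated and projective, by (a). In characteristic $p$, the analogous statement is clear for the module $S_1(B)$ in place of $\mathcal D_e$, and hence for the factors in (a). Moreover $\Ext^1_{S_e(B)}(S_1(B),S_e(B))=0$, as one sees from the periodic free resolution with differentials $p$ and $p^{e-1}$. So maps to $S_e(B)$ extend from each term of the $\fn$-adic filtration of $\mathcal D_e$ to the whole module. Subtracting combinations of such extensions, we can make $\varphi$ vanish on one term after another. This proves the claim, and therefore
\begin{equation}\label{eq.lambda}
\lambda(sg)=\sum_\nu v_\nu\cdot\ell_\nu(\tau(s))(x)\qquad(s\in\OO_X(U))
\end{equation}
for finitely many $v_\nu\in\Sigma_e$ and $\ell_\nu:\mathcal D_e\to S_e(B)$.

\emph{Step 3. Given an $S(B)$-linear map $\ell:\mathcal D_e\to S_e(B)$ and an index $j$, there are an integer $m_0$ and an element $c\in B$ with $c(x)\neq0$ such that, for $m>m_0$ and $s\in\Gamma(X,I_j^m)$, every coordinate $a$ of $[c]\,\ell(\tau(s))$ satisfies $w(a(x))\geq m-m_0$.}

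If $U_j$ does not meet $Y$, then $\tau(I_j(U))\subseteq\fn$, and $\tau(s)=0$ in $\mathcal D_e$ for $m\geq e$. So assume that $U_j$ meets $Y$. Let $i$ range over the indices such that $U_i$ meets $Y$, and put $B_i=\OO_Y(U_i\cap Y)\subseteq B$. By (b), the morphism $\Spec\mathcal D_e\to X$ given by $\tau$ factors through $U_i$. This gives a homomorphism $\tau:\OO_X(U_i)\to\mathcal D_e$, which agrees with the previous one on global sections and again satisfies $\tau(h)\equiv[\bar h]$ modulo $\fn$.

Choose a finite set of generators $h$ of the $A$-algebra $\OO_X(U_i)$ which includes generators of $I_j(U_i)$. Let $M_i$ be the $S_e(B_i)$-subalgebra of $\mathcal D_e$ generated by the variables $z$ and the elements $\tau(h)-[\bar h]$. These elements are nilpotent, so $M_i$ is a finitely generated $S_e(B_i)$-module. It contains $\tau(\OO_X(U_i))$. Expanding products and using $\fn^e\mathcal D_e=0$, we see that, for $m>e$ and $s\in\Gamma(X,I_j^m)$, the element $\tau(s)$ is a sum of terms
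\begin{equation}\label{eq.terms}
[\bar h_1\cdots\bar h_{m-e}]\,\mu,\qquad h_l\in I_j(U_i),\quad\mu\in M_i.
\end{equation}

Choose $c_0\in B_j$ which vanishes on $(U_j\cap Y)\setminus Y^\circ$ but not at $x$. For large $b$, the fractional ideal $\mathcal C=c_0\bar I_j^b$ is an ideal of $\OO_Y$ which vanishes on $Y\setminus Y^\circ$. So each element of $S_1(B)$ is multiplied into $S_1(B_i)$ by a power of $\mathcal C(U_i\cap Y)$. For Witt vectors we have $[\gamma](a_0,a_1,\dots)=(\gamma a_0,\gamma^pa_1,\dots)$. As the $M_i$ are finitely generated, there is therefore an integer $t$ such that
\[
[\gamma]\,\ell(M_i)\subseteq S_e(B_i)\qquad\text{for all }i\text{ and all }\gamma\in\mathcal C^t(U_i\cap Y).
\]
Put $c=c_0^t$ and $m_0=e+bt$. By (\ref{eq.terms}), each coordinate $a$ of $[c]\,\ell(\tau(s))$ lies in $\bar I_j^{m-m_0}S_1(B_i)$, for every $i$. Let $q=1$ in characteristic zero, and let $q$ be a large power of $p$ otherwise. Then $a^q\in\Gamma(Y,\bar I_j^{q(m-m_0)})$. The choice of $w$ gives $w(a(x))\geq m-m_0$, which completes step 3.

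Finally, for fixed $v\in\Sigma_e$, the coordinates of a product $vy$ are fixed polynomials, without constant term, in the coordinates of $y$. So (\ref{eq.lambda}) and step 3 show that $\lambda(\Gamma(X,I_j^m)g)\subseteq H$ for all $j$ when $m$ is large. Thus $\lambda(\fa_mg)\subseteq H$.
\end{proof}

We can now prove the main result of the section.

\begin{teor}\label{teor.finite type}
Let $X$ be a scheme of finite type over a Noetherian ring $A$. The following assertions are equivalent for a sheaf $F$ on $X$:
\begin{enumerate}
\item $F$ is categorical flat.
\item $F$ is geometric flat, and $F_\eta=0$ for the generic point $\eta$ of each non-affine irreducible component of $X$.
\end{enumerate}
The category $Qcoh(X)$ has no nonzero flat objects if and only if no irreducible component of $X$ is affine.
\end{teor}

\begin{proof}
$1)\Rightarrow2)$ By theorem \ref{teor.general}, $F=P\otimes_R\OO_X$ with $P$ flat and $X$-divisible. So $F$ is geometric flat. Let $Z$ be a non-affine reduced component, with generic point $\eta$, and suppose that $F_\eta\neq0$. As $\OO_{X,\eta}$ is Artinian, we have $P\otimes_Rk(\eta)\neq0$. Hence there is an $R$-linear map $\phi:P\to k(\eta)$ with $1$ in its image.

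By Serre's criterion, $H^1(Z,N)_{\mathfrak m}\neq0$ for some sheaf $N$ on $Z$ and some maximal ideal $\mathfrak m$ of $A$. There is a flat local homomorphism from $A_{\mathfrak m}$ to a complete Noetherian local ring $A'$ with algebraically closed residue field \cite[$0_{\rm III}$, 10.3.1]{EGA}. By flat base change, $Z\times_AA'$ is not affine, so it has a non-affine reduced irreducible component $X'$. By flatness the generic point of $X'$ lies over $\eta$, so $k(\eta)$ embeds in the function field $K$ of $X'$.

The morphism $X'\to X$ is affine. We may therefore define the ideals (\ref{eq.am}) of $X'$, say $\fa'_m$, by pulling back the $U_j$ and the $I_j$. Then $\fa_m$ maps into $\fa'_m$. By Cohen's structure theorem, $A'$ is a quotient of a ring $\Lambda[[T_1,\dots,T_r]]$ as in proposition \ref{prop.function field}. That proposition gives a function $m$ on $K$ with $1\notin\sum_g\fa'_{m(g)}g$. On the other hand $P=\sum_x\fa_{m(\phi(x))}x$, and applying $\phi$ gives a contradiction.

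$2)\Rightarrow1)$ Let $0\to N\to E\to F\to0$ be exact. It is enough to lift to $E$ the inclusion of each coherent subsheaf $M\subseteq F$. Let $x$ be a generic point of the support of $M$. Then
\[
0\neq\Hom_{\OO_{X,x}}(k(x),F_x)\cong\Hom_{\OO_{X,x}}(k(x),\OO_{X,x})\otimes F_x,
\]
so $F_x\otimes k(x)\neq0$ and $F_x$ is faithfully flat. Thus $F$ is nonzero at the generic point of each component through $x$, and these components are affine. By Chevalley's theorem, the closed subscheme defined by the annihilator of $M$ is affine. Hence $H^1(X,\mathcal Hom(M,N))=0$. Since $F$ is geometric flat, the sequence
\[
0\to\mathcal Hom(M,N)\to\mathcal Hom(M,E)\to\mathcal Hom(M,F)\to0
\]
is exact. It follows that $\Hom(M,E)\to\Hom(M,F)$ is surjective.

The same argument shows that a nonzero sheaf satisfying assertion 2 can exist only if some component is affine. Conversely, let $\eta$ be the generic point of an affine component. The direct image of the structure sheaf of $\Spec\OO_{X,\eta}$ is nonzero and satisfies assertion 2.
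\end{proof}

For Noetherian graded rings, the sufficient conditions of \cite{ES} can now be replaced by a necessary and sufficient one. The ring need not be generated in degree one.

\begin{cor}
Let $A$ be a positively graded commutative Noetherian ring and $X=\Proj(A)$. Then $Qcoh(X)$ has no nonzero flat objects if and only if no irreducible component of $X$ is finite over $A_0$. When $A_0$ is a field, this means that $X$ has no isolated points.
\end{cor}

\begin{proof}
The components of $X$ are proper over $A_0$, so they are affine exactly when they are finite over $A_0$.
\end{proof}

\section{Non-affine integral schemes with nonzero flat objects}

Let $k$ be a field and let $\theta=\sum_{i\geq0}c_iw^i\in k[[w]]$ be transcendental over $k(w)$. Put $\theta_{<m}=\sum_{i<m}c_iw^i$ and $\theta_m=(\theta-\theta_{<m})/w^m$. The following lemma is a standard instance of the constructions studied in \cite{HRW}.

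\begin{lema}\label{lem.D}
The subring $D=k[w,\theta_0,\theta_1,\dots]$ of $k[[w]]$ is Noetherian and regular.
\end{lema}

\begin{proof}
Since $\theta_m=c_m+w\theta_{m+1}$, we have $D=k+wD$, and so $D\cap wk[[w]]=wD$. A nonzero ideal of $D$ is therefore of the form $w^e\mathfrak c$, where the ideal $\mathfrak c$ contains an element $h$ with $hD+wD=D$. The ring $D/hD$ is a quotient of $D[1/w]=k[w^{\pm1},\theta]$. So it is Noetherian, and $\mathfrak c$ is finitely generated. Finally, $D[1/w]$ is regular and $D_{wD}$ is a discrete valuation ring.
\end{proof}

In the rational function field $K=k(x,y,u,v)$ define
\[
u_m=\frac{u-\theta_{<m}(xy)}{x^m},\qquad v_m=\frac{v+\theta_{<m}(xy)}{y^m}\qquad(m\geq0).
\]
Then $u_m=xu_{m+1}+c_my^m$ and $v_m=yv_{m+1}-c_mx^m$. So the polynomial rings $R_m=k[x,y,u_m,v_m]$ form an increasing chain. Let $R$ be their union.

\begin{teor}\label{teor.example}
Let $X=\Spec R\setminus V(x,y)$, and let $X'$ be the blow-up of $\Spec R$ in the ideal $(x,y)$.
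\begin{enumerate}
\item $X$ is integral, regular and Noetherian, and $X'$ is integral and projective over $R$.
\item Neither $X$ nor $X'$ is affine.
\item On both schemes the sheaf of rational functions is categorical flat.
\end{enumerate}
\end{teor}

\begin{proof}
1) Put $t=u+v$ and $w=xy$. The ring $R[1/y]$ is generated over $k$ by $y^{\pm1}$, $t$, $w$ and the elements $u_m/y^m=(u-\theta_{<m}(w))/w^m$. Since $y,t,w,u$ are algebraically independent, the assignment $\theta\mapsto u$ gives an isomorphism $D[y^{\pm1},t]\cong R[1/y]$. In the same way, $\theta\mapsto-v$ gives $D[x^{\pm1},t]\cong R[1/x]$. So $X$ is Noetherian and regular, by lemma \ref{lem.D}. The other statements are clear.

2) We have $R_m[1/x]\cap R_m[1/y]=R_m$ and $(x,y)R_m\neq R_m$ for all $m$, and both properties pass to $R$. The first gives $\Gamma(X,\OO_X)=\Gamma(X',\OO_{X'})=R$. The second then shows that $X$ is not affine, as $x$ and $y$ have no common zero on it. If $X'$ were affine, so would be $X$, which is the complement of an effective Cartier divisor in $X'$.

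3) Cover $X$ by $\Spec R[1/x]$ and $\Spec R[1/y]$, and $X'$ by $\Spec R[y/x]$ and $\Spec R[x/y]$. In both cases $x$ vanishes outside the first chart and $y$ outside the second. So we can choose $I_1$ and $I_2$ to contain $x$ and $y$, respectively. Then
\[
t=x^mu_m+y^mv_m\in\fa_m\qquad\text{for all }m\geq1.
\]
Since $K=tK$, the flat $R$-module $K$ is both $X$-divisible and $X'$-divisible. The assertion follows from theorem \ref{teor.general}.
\end{proof}

\end{document}
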